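\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{overview}{\begin{proof}[Proof Overview]}{\end{proof}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\textup{ALG}}
\newcommand{\OMN}{\textup{OMN}}
\newcommand{\RO}{\textup{ReOpt}}

\begin{document}
\title{Thickness and Foresight in Dynamic Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matching markets in which agents arrive and depart at random, and the planner learns of each departure just before it happens. Akbarpour, Li and Oveis Gharan showed that this information is very valuable on Erd\H{o}s--R\'enyi networks. We prove a theorem of this kind for arbitrary types, match values and market sizes. One algorithm, which knows nothing about the population, delivers at least the welfare per agent of an optimally cleared \emph{static} market that is smaller by a universal factor. The factor is $2$ in two-sided markets, which is best possible, and at most $2e$ in general. Without departure information no finite factor suffices. In large sparse markets we deduce a Bulow--Klemperer theorem: with four times the arrivals, the algorithm does as well per agent as a planner who knows the entire future. We also treat discounting, multiway exchange, and the truthful elicitation of departure times.
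\end{abstract}

\section{Introduction}

A static matching market has an advantage that is easy to overlook: everyone is present at once. In a dynamic market, participants come and go, and the planner must commit to a match before seeing who comes next. How much does this cost?

Akbarpour, Li and Oveis Gharan \cite{ALO14,ALO20} gave an influential answer for identical agents on an Erd\H{o}s--R\'enyi network. A planner who can tell which agents are \emph{critical}, that is, about to leave, should wait and match only those agents. The fraction left unmatched is then exponentially small in the average degree. Without this information it is only inversely proportional to the degree. They close by asking what happens when agents have different types and matches have different values. These features are central in the applications:
\begin{itemize}
\item \textbf{Kidney exchange:} blood type and sensitization make some patients far harder to match than others, and exchanges may involve more than two pairs.
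\item \textbf{Ride-sharing:} the value of a match depends on location, and the network is highly clustered.
\item \textbf{Labor markets:} there are two sides, often of unequal size, and matches vary in quality.
\end{itemize}
The analysis in \cite{ALO14} rests on the fact that the number of waiting agents is a one-dimensional Markov chain. This fails in all three examples.

In this paper we answer the question without restricting types or values. We study the \emph{Re-Optimizing algorithm}. It keeps a tentative optimal matching of the waiting agents, and carries out a tentative match when one of its members becomes critical. It needs no knowledge of the arrival rate or of the distribution of types.

Our first result reduces the dynamic problem to the static one. Suppose that $m$ agents arrive during an average lifetime. In every two-sided market, the algorithm delivers at least the welfare per agent of a static market in which $m/2$ agents on average meet at once and are matched optimally. In every market, two-sided or not, the same holds with $m/(2e)$ agents. These inequalities have no error term and need no large-market limit. So every welfare guarantee for a static random market becomes a guarantee for a dynamic one.

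Our second result compares thickness with foresight. In large sparse markets, the regime of \cite{ALO14}, the algorithm with four times the arrivals does as well per agent as an omniscient planner. This holds uniformly over types and values. A planner should therefore value a fourfold expansion of the market at least as much as perfect forecasts and unlimited computation.

Our third result shows that the information is indispensable. The factor $2$ above cannot be improved by any online algorithm, and no finite factor works for a planner who cannot identify critical agents. When values are binary and waiting is free, the information can be elicited in dominant strategies, without transfers, even from agents who see the whole network.

Our fourth result extends the comparison to exchanges among up to $k$ agents, at the cost of a fraction of welfare that is exponentially small in the size factor.

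\subsection{Related Work}

Several papers test the conclusions of \cite{ALO14,ALO20} in other specific models. Kakimura and Zhu \cite{KZ21} treat bipartite Erd\H{o}s--R\'enyi networks. Ashlagi, Nikzad and Strack \cite{ANS23} show that greedy matching is asymptotically optimal in an imbalanced market with two types. B\"aumler, Bullinger, Kober and Zhu \cite{BBKZ22} show that it has exponentially small loss when agents are guaranteed a minimum stay.

For arbitrary values, the literature has mostly sought a constant fraction of the optimum. When departures are unannounced \cite{CILLN20,AS22}, Arnosti, Niazadeh, Nuti and Simon \cite{ANNS26} obtain the optimal fraction $1/2$ of the omniscient reward. Their policy uses the type distribution, and they allow arbitrary type-dependent departure rates, which we do not. He, Wei and Xu \cite{HWX26} obtain a fraction tending to one as a fixed finite network is scaled up, under a nondegeneracy condition. Our factors do not depend on the network.

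The closest work is by Ashlagi, Burq, Jaillet and Saberi \cite{ABJS18}. They observe critical agents, allow adversarial values, and obtain $1/8$ of the omniscient reward when lifetimes have a nondecreasing hazard rate. The Re-Optimizing algorithm is a fractional version of their heuristic Re-Opt, which they evaluate in simulations without a performance guarantee. Re-solving a static problem has also been used for online matching against a fixed supply \cite{GGPW19,CKKZ23}. There the analysis exploits the fact that the remaining supply is a uniformly random subset. Our pool has no such description.

Comparing a simple rule in a larger market with an optimal rule in a smaller one goes back to Bulow and Klemperer \cite{BK96}. See \cite{BCDV22} for dynamic pricing and \cite{AALS22} for excess supply in spatial matching. Our proofs use Shapley's theorem on complements in the assignment problem \cite{S62}, the monomer--dimer recursion \cite{HL72} and its correlation decay \cite{BGKNT07}, and the positivity argument behind the Lov\'asz local lemma \cite{Sh85,SS05}.

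\medskip
Section~\ref{sec:model} sets up the model and Section~\ref{sec:contrib} states the results. Section~\ref{sec:opt} bounds the optimum solutions. Section~\ref{sec:compare} contains the main argument, and Section~\ref{sec:welfare} turns it into welfare bounds. Sections~\ref{sec:multi} and~\ref{sec:ic} treat multiway exchange and incentives, and Section~\ref{sec:end} concludes.

\section{The Model}\label{sec:model}

A \emph{population} is specified by a distribution of types, on an arbitrary measurable space, and a distribution of match values for each pair of types. Agents have independent types. Given the types, the values $w_{ab}=w_{ba}\ge0$ of distinct pairs are independent, with distribution functions $P_{ab}$ that depend only on the types of $a$ and $b$. We assume only that $\E w_{ab}<\infty$. A pair is \emph{acceptable} if $w_{ab}>0$.

The population is \emph{two-sided} if the types split into two classes and every acceptable pair has one member in each. It is \emph{$p$-sparse} if values lie in $[0,1]$ and every pair of types is acceptable with probability at most $p$. The model of \cite{ALO14} has one type, with $w_{ab}=1$ with probability $d/m$ and $w_{ab}=0$ otherwise.

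The market starts empty and runs on $[0,T]$. Agents arrive by a Poisson process of rate $m$. Agent $a$ arrives at time $t_a$ and becomes \emph{critical} after an independent exponential lifetime of mean $1$. If she has not been matched by then, and is not matched at that moment, she \emph{perishes}. The \emph{pool} $A_t$ is the set of agents waiting at time $t$. When we compare two arrival rates, we hold the population fixed.

\paragraph{Online Algorithms.}
An online algorithm observes the arrivals so far, their types and their values, and may match agents in the pool at any time. It also sees an agent become critical in time to match her. We call an algorithm \emph{uninformed} if it learns this only after she has left.

\paragraph{The Goal.}
If $a$ is matched with $b$ at time $t$, her utility is $w_{ab}e^{-\delta(t-t_a)}$, where $\delta\ge0$ is the discount rate. Unmatched agents get $0$. The welfare per agent is
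\[
\W_m(\ALG)=\lim_{T\to\infty}\frac{\E[\text{total utility by time }T]}{mT}.
\]
Our lower bounds hold for the lower limit, and our upper bounds for the upper limit. We take $\delta=0$ except in Theorem~\ref{thm:main} and its proof. With binary values, $1-\W_m$ is then the loss studied in \cite{ALO14}.

\paragraph{Optimum Solutions.}
For a set $Y$ of agents, let $\nu(Y)$ be the maximum of $\sum_{ab\in M}w_{ab}$ over matchings $M$ on $Y$. Sums over $ab$ run over unordered pairs. A \emph{fractional matching} is a vector $x\ge0$, supported on acceptable pairs, with $x(a):=\sum_bx_{ab}\le1$ for all $a$. Let $\phi(Y)\ge\nu(Y)$ be the maximum of $\sum_{ab}w_{ab}x_{ab}$ over fractional matchings on $Y$.

We use two benchmarks. The \emph{static market of size $n$} is a set $Y$ of $\mathrm{Poisson}(n)$ agents, all present at once. Its optimal welfare per agent is
\[
\St(n)=\frac2n\,\E\nu(Y).
\]
This is continuous in $n>0$, since $j$ agents have expected matching value at most $j^2\E w_{ab}$. The \emph{omniscient} algorithm $\OMN$ knows all arrivals, lifetimes and values in advance. It selects a maximum-value matching among the pairs whose lifetimes overlap.

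\section{Our Contributions}\label{sec:contrib}

Our algorithm has one parameter $r\ge1$, which trades thickness for speed. We borrow the artificial clocks from the $\mathrm{Patient}(\alpha)$ algorithm of \cite{ALO14}.

\begin{definition}[The Re-Optimizing algorithm $\RO(r)$]
Give each agent an independent Poisson clock of rate $r-1$. She is \emph{called} when it rings or when she becomes critical. At time $t$, let $x$ be an optimal fractional matching of the pool for the discounted values
\[
w^t_{ab}=\tfrac12 w_{ab}\big(e^{-\delta(t-t_a)}+e^{-\delta(t-t_b)}\big),
\]
with ties broken by a fixed rule that does not depend on who is called. If $a$ is called, match her with $b$ with probability $x_{ab}$. With the remaining probability $1-x(a)$, remove her unmatched. We write $\RO$ for $\RO(1)$.
\end{definition}

\subsection{Value of Waiting}

Our main theorem says that waiting recovers the welfare of a static market of comparable size.

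\begin{theorem}\label{thm:main}
For every population and all $m>0$, $\delta\ge0$ and $r\ge1$,
\[
\W_m(\RO(r))\ \ge\ \frac{2r}{2r+\delta}\;\St\Big(\frac{m}{Cr}\Big),
\]
where $C=2$ if the population is two-sided and $C=2e$ in general. In particular, $\W_m(\RO)\ge\St(m/C)$ when $\delta=0$.
\end{theorem}

\begin{overview}
Take $r=1$ and $\delta=0$. Each tentative pair is matched at rate $2$, so utility accrues at a rate proportional to $\phi(A_t)$. Each agent leaves at rate at most $2$. If agents left independently at rate $2$, the pool would be a static market of size $m/2$. In fact they leave in pairs. In a two-sided market the members of a pair are complements, and it is better to lose complements together than separately. In a general market they may be substitutes. We show that the resulting harm is bounded by the market's returns to scale, so a constant factor in size pays for it.
\end{overview}

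For example, let buyers and sellers arrive at equal rates at uniform points of the unit square, and let the value of a trade be $\sqrt2$ minus their distance. The average distance in an optimal static matching is $O(\sqrt{\log n/n})$ \cite{AKT84}. It follows at once that $\RO$ is within $O(\sqrt{\log m/m})$ of the ideal welfare $\sqrt2$.

\subsection{Value of Foresight}

\begin{theorem}\label{thm:omn}
\begin{enumerate}
\item[(i)] For all $d,\epsilon>0$ there is $m_0$ such that, for all $m\ge m_0$ and every $(d/m)$-sparse population,
\[
\W_m(\RO)\ge\St(m/2)-\epsilon\qquad\text{and}\qquad \W_{4m}(\RO)\ge\W_m(\OMN)-\epsilon.
\]
\item[(ii)] For every population, every $m>0$ and every $C>2e$,
\[
\W_{Cm}(\RO)\ge(1-2e/C)\,\W_m(\OMN).
\]
\end{enumerate}
\end{theorem}

\begin{overview}
A sparse network is locally a tree, and a tree is bipartite. So tentative partners are almost complements, which gives the factor $2$. Next, an agent overlaps with $2m$ others on average. We show that randomness in the overlaps can only hurt the omniscient planner, so in a sparse market he cannot beat the static market of size $2m$. Part (ii) uses a cruder bound, obtained by cutting time into windows.
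\end{overview}

On an Erd\H{o}s--R\'enyi network, the static market of size $m/2$ leaves about $e^{-d/2}$ of its agents unmatched. Part (i) thus recovers the exponent found in \cite{ALO14}, and shows that the halving of the market behind it is a general phenomenon.

\subsection{Value of Information and Incentives}

\begin{theorem}\label{thm:limits}
In each case below, given $C>0$, there are $d,\epsilon>0$ and, for all large $m$, a $(d/m)$-sparse population with the stated property. In (i) and (ii) it is two-sided.
\begin{enumerate}
\item[(i)] If $C<2$, every online algorithm has $\W_{Cm}\le\St(m)-\epsilon$.
\item[(ii)] For any $C$, every uninformed algorithm has $\W_{Cm}\le\St(m)-\epsilon$.
\item[(iii)] If $C<2$, every online algorithm has $\W_{Cm}\le\W_m(\OMN)-\epsilon$.
\end{enumerate}
\end{theorem}

Now suppose that criticality is private. As in \cite{ALO14}, an agent may falsely report being critical at any time, and she reports at the latest when she truly is. The mechanism of \cite{ALO14} tolerates a small discount rate, but it is only approximately truthful and requires that agents not see the network. Without discounting we can remove both restrictions.

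\begin{theorem}\label{thm:ic}
Let values lie in $\{0,1\}$ and let $\delta=0$. There is a mechanism without transfers in which truthful reporting is weakly dominant, even if agents observe the entire history of the market. Under truthful reporting it satisfies $\W_m\ge\St(m/2)$ for every two-sided population, and it satisfies both bounds of Theorem~\ref{thm:omn}(i).
\end{theorem}

\subsection{Multiway Exchange}

Suppose that any group $g$ of two to $k$ agents can trade, giving each member a value $w_g\ge0$. Every nonempty set of at most $k$ agents carries an independent label, with a distribution depending only on the size of the set. The value $w_g$ is a symmetric function of the labels of the subsets of $g$, with finite mean. This covers exchange cycles in a random directed graph. Let $\St(n)$ again be the expected optimal total utility in the static market, divided by $n$.

\begin{theorem}\label{thm:multi}
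There is an online algorithm, which solves only linear programs on the current pool, such that for every population, every $m>0$ and every $0<\epsilon\le1/e$,
\[
\W_m\ \ge\ (1-\epsilon)\,\St\Big(\frac{(1-\epsilon)\,m}{2ek^2\log(1/\epsilon)}\Big).
\]
\end{theorem}

\subsection{Technical Contributions}

We never compute the distribution of the pool. We instead prove that the pool is at least as valuable as an independent sample of the arrivals, suitably scaled. This comparison holds for every fixed network, every sequence of arrival times, and every adaptive choice of tentative matchings. For pairs, we interpolate between the pool and the sample while changing the sampling rate along the way. For larger groups, we construct a subset of the pool whose law is exactly that of an independent sample.

\section{Performance of the Optimum Solutions}\label{sec:opt}

In this section we prove the following bounds and Theorem~\ref{thm:limits}.

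\begin{theorem}\label{thm:omnstatic}
\begin{enumerate}
\item[(i)] For all $d,\epsilon>0$ there is $m_0$ such that $\W_m(\OMN)\le\St(2m)+\epsilon$ for all $m\ge m_0$ and every $(d/m)$-sparse population.
\item[(ii)] For every population, $m>0$ and $\tau>1$, we have $(1-1/\tau)\W_m(\OMN)\le\St(\tau m)$.
\end{enumerate}
\end{theorem}

\subsection{The Omniscient Algorithm}

For $0<c\le1$, let $\St^c$ be the static welfare of the \emph{diluted} population, in which each $P_{ab}$ is replaced by its power $P_{ab}^c$.

\begin{proof}[Proof of Theorem~\ref{thm:omnstatic}]
(i) Take $m>d$, so that $P_{ab}>0$ on $[0,\infty)$, and take $T\ge2$. Condition on the number $N$ of agents, index them in random order, and condition on their types. Their lifetime intervals $I_1,\dots,I_N$ are independent and identically distributed. For $0\le j\le N$, put
\[
c^j_{ab}=\P[I_a\cap I_b\ne\emptyset\mid I_{j+1},\dots,I_N].
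\]
Let $H_j$ be a weighted graph whose values, given the intervals, are independent with distribution functions $P_{ab}^{c^j_{ab}}$. The omniscient total utility is distributed as $2\nu(H_0)$.

We claim that $\E\nu(H_{j-1})\le\E\nu(H_j)$. Pairs that avoid agent $j$ have the same exponent in both graphs, and it does not depend on $I_j$. So we may condition on $I_{j+1},\dots,I_N$ and on a common graph $H$ on the other agents, leaving the law of $I_j$ unchanged. Adding $j$ to $H$ increases $\nu$ by
\[
\max\{0,\max_b(w_{jb}-\pi_b)\},\qquad\text{where }\pi_b=\nu(H)-\nu(H-b)\ge0.
\]
With exponents $c_{jb}$, this increase is at most $u\ge0$ with probability $\prod_bP_{jb}(u+\pi_b)^{c_{jb}}$. The product is convex in the exponents, and $c^j_{jb}$ is the average of $c^{j-1}_{jb}$ over $I_j$. By Jensen's inequality the increase is stochastically larger in $H_j$. This proves the claim.

Every exponent in $H_N$ equals $\E e^{-|t_a-t_b|}\le2/T$, and raising an exponent stochastically raises the value. Hence
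\[
\frac{2\,\E\nu(H_0)}{mT}\le\St^c(2m/c),\qquad c=2/T.
\]
By Lemma~\ref{lem:tree} in the appendix, the right side is within $\epsilon$ of $\St^1(2m)=\St(2m)$ for large $m$, uniformly in $c$ and in the population.

(ii) Extend the arrivals to the whole real line, and cover $[0,T]$ by $\lceil T/(\tau-1)\rceil$ windows of length $\tau-1$. The agents whose lifetimes meet a given window form a static market of size $\tau m$. The matches made in that window are among these agents, so their expected utility is at most $\tau m\St(\tau m)$. Sum over the windows and divide by $mT$.
\end{proof}

\subsection{The Optimum Online Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
We use the pool-size argument of \cite{ALO14,ALO20}. Fix an online algorithm at arrival rate $Cm$. Let $L$ be the expected number of agents unmatched at time $T$, divided by $CmT$, and let
\[
z=\frac1{CmT}\,\E\int_0^T|A_t|\,dt.
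\]
Then $CmTz$ is the expected number of agents who become critical while in the pool. Almost surely each match contains at most one of them. Therefore
\begin{equation}\label{eq:pool}
z\le\tfrac12(1-L)+L=\tfrac12(1+L),\qquad\text{and $z\le L$ for an uninformed algorithm.}
\end{equation}

\emph{Parts (i) and (ii).} Take two equally likely sides. A pair from opposite sides has value $1$ with probability $p=1-e^{-2d/m}$, and all other values are $0$. This population is $(2d/m)$-sparse. Put $D=Cd$.

By convexity, a newcomer has no acceptable partner in the pool with probability at least $(1-p)^{|A_t|/2}=e^{-d|A_t|/m}$. Acceptable partners then arrive at rate at most $D$, so independently none arrives in her lifetime with probability at least $1/(1+D)$. Jensen's inequality gives $L\ge e^{-Dz}/(1+D)$. For an uninformed algorithm, \eqref{eq:pool} yields $L\ge(1-DL)/(1+D)$, that is, $L\ge1/(1+2D)$. For any online algorithm, considering the cases $L\le1/D$ and $L>1/D$ yields
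\[
L\ge \frac{e^{-(D+1)/2}}{1+D}.
\]

For the static market we use the theorem of Karp and Sipser \cite{KS81}. In an Erd\H{o}s--R\'enyi graph with average degree tending to $d$, the fraction of vertices missed by a maximum matching tends to
\[
\gamma/d+(1+\gamma)e^{-\gamma}-1\ \le\ \gamma/d,
\]
where $\gamma$ is the smallest root of $\gamma=d\exp(-de^{-\gamma})$. Comparing the two sides of this equation at $0$ and at $2de^{-d}$ shows that $\gamma\le2de^{-d}$ for large $d$. By Lemma~\ref{lem:tree}, $1-\St(m)$ has the same limit, because in both markets the approximating tree has $\mathrm{Poisson}(d)$ offspring. For large $d$, the number $2e^{-d}$ is strictly below the uninformed bound on $L$ for any given $C$, and strictly below the general bound if $C<2$.

\emph{Part (iii).} Take one type. A pair has value $1$ with probability $\eta/m$, value $1/2$ with probability $d/m$, and value $0$ otherwise. Call pairs of value $1$ \emph{good}. Welfare equals $(1-L)/2$ plus the number of good matches per agent. Choose $0<\eta<1/2$ and $0<h<1$ such that $\eta-\frac52\eta^2-h>C\eta/2$.

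An online algorithm can match a good pair only if one member is in the pool when the other arrives. There are $C\eta z$ such pairs per agent in expectation. By \eqref{eq:pool} and $C\eta\le1$, its welfare is at most
\[
\tfrac12(1-L)+\tfrac12C\eta(1+L)\le\tfrac12+\tfrac12C\eta.
\]

Now consider $\OMN$ at rate $m$. As $T\to\infty$, there are $\eta$ overlapping good pairs per agent. An agent with lifetime $X$ lies in a Poisson number of them, with mean at most $\eta(1+X)$. So the number of ways in which two of them share a member is at most $\frac12\eta^2\E(1+X)^2=\frac52\eta^2$ per agent. Deleting one pair from each conflict leaves a matching with at least $\eta-\frac52\eta^2$ good pairs per agent. Extend it to a maximal matching of overlapping acceptable pairs.

Cut time into windows of length $h$. Unmatched agents who arrive in one window and live longer than $h$ overlap one another, so no two of them are acceptable. With $j=\lceil h^2m\rceil$, the expected number of $j$-sets of arrivals in a window that contain no acceptable pair is at most
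\[
\frac{(hm)^j}{j!}\Big(1-\frac dm\Big)^{\binom j2}\le\Big(\frac eh\,e^{-d(j-1)/(2m)}\Big)^j.
\]
For a large fixed $d$, this tends to $0$ as $m\to\infty$. At most a fraction $h$ of the agents live less than $h$, so the unmatched fraction is at most $2h+o(1)$. Thus $\W_m(\OMN)\ge\frac12+\eta-\frac52\eta^2-h-o(1)$, which proves (iii).
\end{proof}

\section{Comparing the Pool with an Independent Sample}\label{sec:compare}

Fix a finite set $V$ of agents, their arrival times $t_a\in(0,T]$, and their values. Waiting agents are called independently at rate $1$. A \emph{patient rule} holds at each time $t$ a fractional matching $x$ of the pool, determined by the history before $t$. It matches a called agent $a$ with $b$ with probability $x_{ab}$, and otherwise removes her. We do not require $x$ to be optimal. Thus the pair $ab$ leaves at rate $2x_{ab}$, and $a$ leaves alone at rate $1-x(a)$.

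Put $q_a=e^{-2(T-t_a)}$. For $K\ge1$, let $Y^K$ contain each $a\in V$ independently with probability $q_a/K$.

\begin{theorem}\label{thm:compare}
Every patient rule satisfies the following.
\begin{enumerate}
\item[(i)] If the graph of acceptable pairs is bipartite, then $\E\nu(A_T)\ge\E\nu(Y^1)$.
\item[(ii)] For any graph, $\E\phi(A_T)\ge e\cdot\E\phi(Y^e)$.
\end{enumerate}
\end{theorem}

\subsection{The Interpolation}

Let $f$ be a nondecreasing function on subsets of $V$. For $z\in[0,1]^V$, let $F(z)=\E f(Y)$, where $Y$ contains each $a$ independently with probability $z_a$. The function $F$ is multilinear, $\partial_aF\ge0$, and $\partial_a\partial_bF=\E\Delta_{ab}f(Y\setminus\{a,b\})$, where
\[
\Delta_{ab}f(Z)=f(Z+a+b)-f(Z+a)-f(Z+b)+f(Z).
\]
We measure the returns to scale by
\[
\Gamma(z)=\sum_az_a\partial_aF(z)-F(z).
\]

Let $K:[0,T]\to[1,\infty)$ be continuous, continuously differentiable on $[0,T)$, and such that $K(T)=1$. Put $\theta(t)=e^{-2(T-t)}/K(t)$ and
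\[
z_a(t)=\begin{cases}q_a/K(t)&\text{if $a$ has not yet arrived,}\\ \theta(t)&\text{if $a\in A_t$,}\\ 0&\text{if $a$ has left.}\end{cases}
\]

\begin{lemma}\label{lem:drift}
With all functions in the integrand evaluated at $t$ and $z(t)$,
\[
\E f(A_T)-K(0)F\big(q/K(0)\big)\ \ge\ \E\int_0^TK\Big[2\theta^2\sum_{ab}x_{ab}\,\partial_a\partial_bF-\frac{K'}K\,\Gamma\Big]dt,
\]
provided $K'$ is integrable.
\end{lemma}

\begin{proof}
The bounded process $K(t)F(z(t))$ starts at $K(0)F(q/K(0))$ and ends at $f(A_T)$. It does not jump at arrivals. Between departures, $z_a'=(2\cdot\one\{a\in A_t\}-K'/K)z_a$, so its derivative is
\[
-K'\Gamma+2K\theta\sum_{a\in A_t}\partial_aF.
\]
By multilinearity, $F$ changes by $-\theta\partial_aF$ when $a$ leaves alone. It changes by $-\theta\partial_aF-\theta\partial_bF+\theta^2\partial_a\partial_bF$ when $ab$ leaves. Weighting these jumps by their rates, the total drift is
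\[
-K'\Gamma+K\theta\sum_{a\in A_t}(1-x(a))\,\partial_aF+2K\theta^2\sum_{ab}x_{ab}\,\partial_a\partial_bF.
\]
The middle term is nonnegative. The jump rates are bounded, so integrating the drift proves the lemma.
\end{proof}

\subsection{Two-Sided Markets}

\begin{proof}[Proof of Theorem~\ref{thm:compare}(i)]
In a bipartite graph, $\Delta_{ab}\nu\ge0$ whenever $a$ and $b$ lie on opposite sides. This is Shapley's theorem \cite{S62}, and it also follows from Lemma~\ref{lem:smooth} by letting $\beta\to\infty$. Every pair with $x_{ab}>0$ is of this kind. Apply Lemma~\ref{lem:drift} with $f=\nu$ and $K\equiv1$.
\end{proof}

\subsection{General Markets}

Now $\Delta_{ab}\phi$ can be negative, for instance when $a$ and $b$ compete for the same valuable partner. We bound this effect by $\Gamma$.

Extend $\phi$ to capacity vectors $c\ge0$ by using the constraints $x(a)\le c_a$. As the value of a linear program, $\phi$ is concave and nondecreasing in $c$. We identify sets with their indicator vectors, so for $a\in Y$ the vector $Y+a$ gives $a$ capacity $2$. For $a\in Y$ define
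\[
\pi_a(Y)=\phi(Y)-\phi(Y-a),\qquad\pi_a^+(Y)=\phi(Y+a)-\phi(Y),\qquad\kappa_a(Y)=\pi_a(Y)-\pi^+_a(Y).
\]
All three are nonnegative.

\begin{lemma}\label{lem:curv}
For all sets $Y,Z$ and distinct $a,b\notin Z$,
\begin{align}
-\Delta_{ab}\phi(Z)&\le\tfrac12\big(\kappa_a(Z+a)+\kappa_b(Z+b)\big),\label{eq:sub}\\
\sum_{a\in Y}\kappa_a(Y)&\le2\Big(\sum_{a\in Y}\pi_a(Y)-\phi(Y)\Big).\label{eq:scale}
\end{align}
\end{lemma}

\begin{proof}
Concavity gives $\phi(Z+a+b)\ge\frac12\phi(Z+2a)+\frac12\phi(Z+2b)$, which rearranges to \eqref{eq:sub}.

For distinct $a,b\in Y$, take an optimal solution for $Y-b$ and add one unit on $ab$. The result is feasible for $Y+a$, so $\pi_a^+\ge w_{ab}-\pi_b$. If $y$ is an optimal fractional matching of $Y$, then
\[
\sum_a\pi_a^+\ge\sum_a\sum_by_{ab}\,\pi_a^+\ge\sum_a\sum_by_{ab}(w_{ab}-\pi_b)\ge2\phi(Y)-\sum_b\pi_b.
\]
This is \eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}(ii)]
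Take $f=\phi$. Since $z_a\partial_aF=\E[\pi_a(Y)\one\{a\in Y\}]$, inequality \eqref{eq:scale} gives, for every $z$,
\begin{equation}\label{eq:Gamma}
0\le\E\sum_{a\in Y}\kappa_a(Y)\le2\Gamma(z).
\end{equation}
Let $z=z(t)$ with $\theta<1$, let $a,b\in A_t$ be distinct, and put $Z=Y\setminus\{a,b\}$. By independence,
\[
\theta(1-\theta)\,\E\kappa_a(Z+a)=\E[\kappa_a(Y)\one\{a\in Y,\ b\notin Y\}]\le\E[\kappa_a(Y)\one\{a\in Y\}].
\]
Combining this with \eqref{eq:sub}, $x(a)\le1$ and \eqref{eq:Gamma}, we get
\begin{equation}\label{eq:harm}
-2\theta^2\sum_{ab}x_{ab}\,\partial_a\partial_bF\le\frac\theta{1-\theta}\sum_{a\in A_t}x(a)\,\E[\kappa_a(Y)\one\{a\in Y\}]\le\frac{2\theta}{1-\theta}\,\Gamma.
\end{equation}

We choose $K$ to cancel this term. The map $\theta\mapsto\theta e^{1-\theta}$ is an increasing bijection of $(0,1]$. Define $\theta(t)$ and $K(t)$ by
\[
\theta e^{1-\theta}=e^{-2(T-t)},\qquad K=e^{1-\theta}.
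\]
This agrees with the earlier definition of $\theta$. The function $K$ is decreasing, with $K(T)=1$ and $K(0)<e$. For $t<T$, differentiation gives $-K'/K=\theta'=2\theta/(1-\theta)$. By \eqref{eq:harm}, the integrand in Lemma~\ref{lem:drift} is nonnegative, and so $\E\phi(A_T)\ge K(0)F(q/K(0))$.

Finally, the derivative of $u\mapsto uF(q/u)$ is $-\Gamma(q/u)\le0$. Hence $K(0)F(q/K(0))\ge eF(q/e)$.
\end{proof}

\subsection{Sparse Markets}

In the next statement the arrivals and values are random, as in Section~\ref{sec:model}.

\begin{proposition}\label{prop:sparse}
For all $d,\epsilon>0$ there are $m_0$ and $s$ such that, for all $m\ge m_0$ and $T\ge s$, every $(d/m)$-sparse population and every patient rule,
\[
\E\nu(A_T)\ge\E\nu(Y^1)-\epsilon m.
\]
\end{proposition}

\begin{proof}
We use parameters $s,D,\beta>0$ and an integer $R\ge1$, together with the smoothed matching value $\psi$ and the error $\eta=\eta(R,D,\beta)$ of Lemma~\ref{lem:smooth}.

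Condition on the arrivals and values. Let $G$ be the graph of acceptable pairs among agents who arrive in $[T-s,T]$. Let $U$ consist of the vertices of $G$ that have degree at most $D$ and lie on no cycle of length at most $2R+1$. Put $f(Y)=\psi(G[Y\cap U])$.

If $a$ or $b$ is outside $U$, then $\Delta_{ab}f=0$. Suppose $a,b\in U$ form an acceptable pair. The ball $B$ of radius $R$ around $a$ in $G[U]$ induces a tree containing $b$, so $\Delta_{ab}f(Z\cap B)\ge0$ by Lemma~\ref{lem:smooth}(ii). Two applications of Lemma~\ref{lem:smooth}(iii) give $\Delta_{ab}f(Z)\ge-2\eta$.

Apply Lemma~\ref{lem:drift} with $K\equiv1$. The pairs inside $U$ have total $x$-weight at most $|U|/2$, and $\int_0^T\theta^2dt\le1/4$. Hence $\E f(A_T)\ge\E f(Y^1)-\eta|U|/2$. Deleting an agent reduces $\nu$ by at most $1$. So Lemma~\ref{lem:smooth}(i) gives, after removing the conditioning,
\[
\E\nu(Y^1)-\E\nu(A_T)\le\E|Y^1\setminus U|+\frac{\E|E(G)|}\beta+\frac{\eta ms}2.
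\]
We have $\E|E(G)|\le mds^2/2$. Counting early arrivals, vertices of high degree and vertices on short cycles,
\[
\E|Y^1\setminus U|\le\frac{me^{-2s}}2+\frac{mds^2}D+\sum_{\ell=3}^{2R+1}(ds)^\ell.
\]
Choose $s$ large, then $D$ and $\beta$, then $R$, and finally $m_0$.
\end{proof}

\section{Welfare Analysis}\label{sec:welfare}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\nu^t$ and $\phi^t$ for the matching values under $w^t$. The pair $ab$ is matched at rate $2rx_{ab}$, and its members then receive $2w^t_{ab}$ in total. So expected utility accrues at rate $4r\,\E\phi^t(A_t)$.

Fix $t$, and condition on the arrivals and values up to time $t$. After rescaling time by $r$, the algorithm is a patient rule. Let $K=C/2$, which is $1$ or $e$. Theorem~\ref{thm:compare}, applied with the values $w^t$, gives
\[
\E\phi^t(A_t)\ge K\,\E\nu^t(Y),
\]
where $Y$ contains each past arrival independently with probability $e^{-2r(t-t_a)}/K$.

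Now remove the conditioning. By Poisson thinning, $Y$ is a static market of size
\[
n_t=\frac{m(1-e^{-2rt})}{2rK}.
\]
The ages of its members are independent of one another and of the values, with density $me^{-2rs}/(Kn_t)$ on $[0,t]$. Using a matching of $Y$ that is optimal for the undiscounted values, we get
\[
K\,\E\nu^t(Y)\ge K\cdot\frac{n_t\St(n_t)}2\int_0^te^{-\delta s}\,\frac{me^{-2rs}}{Kn_t}\,ds=\frac{m\,\St(n_t)}2\cdot\frac{1-e^{-(2r+\delta)t}}{2r+\delta}.
\]
So the rate of utility at time $t$, divided by $m$, is at least
\[
\frac{2r}{2r+\delta}\big(1-e^{-(2r+\delta)t}\big)\,\St(n_t).
\]
Since $n_t\to m/(Cr)$ and $\St$ is continuous, averaging over $t$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omn}]
Repeat the calculation with $r=K=1$ and $\delta=0$, using Proposition~\ref{prop:sparse} with error $\epsilon/4$. This gives the first inequality of (i). A $(d/m)$-sparse population is $(4d/4m)$-sparse. So for large $m$, that inequality and Theorem~\ref{thm:omnstatic}(i) give
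\[
\W_{4m}(\RO)\ge\St(2m)-\epsilon/2\ge\W_m(\OMN)-\epsilon.
\]
Part (ii) follows from Theorem~\ref{thm:main} and Theorem~\ref{thm:omnstatic}(ii) with $\tau=C/(2e)$.
\end{proof}

\section{Exchanges Among More Than Two Agents}\label{sec:multi}

In this section we prove Theorem~\ref{thm:multi}. We treat single agents as groups of value $0$. The algorithm holds a vector $x\ge0$ on the groups in the pool that maximizes $\sum_g|g|w_gx_g$ subject to $\sum_{g\ni a}x_g=1$ for all $a$. Call the maximum $\Phi(A_t)$. When $a$ becomes critical, the algorithm executes the group $g\ni a$ with probability $x_g$. It also executes each $g$ spontaneously at rate $(k-|g|)x_g$. So $g$ leaves at rate $kx_g$, and utility accrues at rate $k\Phi(A_t)$.

Put $\ell=\log(1/\epsilon)\ge1$ and $K=2ek\ell$. A \emph{system} on a finite set $U$ consists of numbers $p_a\in[0,1/K]$ for $a\in U$, and numbers $\tau_g\ge0$ for finitely many groups of size at most $k$, such that $\sum_{g\ni a}\tau_g\le\ell$ for all $a\in U$. For $B\subseteq U$ define
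\[
\rho(B)=\prod_{a\in B}p_a\cdot\exp\Big(-\sum_g\tau_g\,(|g\cap B|-1)_+\Big).
\]
The following lemma is a variant of Shearer's construction \cite{Sh85}. Its proof adapts the induction used for the local lemma and for repulsive lattice gases \cite{SS05}.

\begin{lemma}\label{lem:shearer}
For every system there is a random set $Y\subseteq U$ such that $\P[B\subseteq Y]=\rho(B)$ for all $B\subseteq U$.
\end{lemma}

\begin{proof}
Let $Q(U')=\sum_{B\subseteq U'}(-1)^{|B|}\rho(B)$ for $U'\subseteq U$. To \emph{absorb} a group $g$, multiply $p_b$ by $e^{-\tau_g}$ for each $b\in g\cap U$, and then set $\tau_g$ to zero. The result is again a system. Absorbing $g$ multiplies $\rho(B)$ by $e^{-\tau_g}$ if $B$ meets $g$, and otherwise leaves it unchanged. So it replaces $Q(U')$ by
\begin{equation}\label{eq:absorb}
e^{-\tau_g}Q(U')+(1-e^{-\tau_g})\,Q(U'\setminus g).
\end{equation}

Let $\sigma=1/(2k\ell)$. We show by induction on $|U|$, for all systems at once, that $Q(U)\ge(1-\sigma)Q(U-a)>0$ for every $a\in U$. Note that $Q(\emptyset)=1$. Separating the sets that contain $a$ gives
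\[
Q(U)=Q(U-a)-p_a\,\widetilde Q(U-a),
\]
where $\widetilde Q$ is obtained by absorbing, one at a time, all groups containing $a$. By the induction hypothesis and \eqref{eq:absorb}, absorbing $g$ multiplies the value at $U-a$ by at most
\[
1+\tau_g\big((1-\sigma)^{-k}-1\big)\le e^{2k\sigma\tau_g}.
\]
Here we used $(1-\sigma)^{-k}\le1/(1-k\sigma)\le1+2k\sigma$. Hence $\widetilde Q(U-a)\le e^{2k\sigma\ell}Q(U-a)=e\,Q(U-a)$. Since $ep_a\le\sigma$, the induction is complete.

Now put $\mu(Y)=\sum_{Y\subseteq B\subseteq U}(-1)^{|B\setminus Y|}\rho(B)$. This equals $\rho(Y)$ times the value of $Q(U\setminus Y)$ after all groups meeting $Y$ are absorbed. So $\mu\ge0$. By M\"obius inversion, $\sum_{Y\supseteq B}\mu(Y)=\rho(B)$. In particular $\mu$ has total mass $\rho(\emptyset)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Fix $T\ge\ell/k$, and condition on the arrivals and values. Let $V$ be the set of agents arriving in $[T-\ell/k,T]$. Run the algorithm until $T$. Put $U=A_T\cap V$, $p_a=1/K$ and $\tau_g=k\int_0^Tx_g\,dt$, where $x_g=0$ when $g$ is not contained in the pool. For $a\in U$,
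\begin{equation}\label{eq:age}
\sum_{g\ni a}\tau_g=k(T-t_a)\le\ell.
\end{equation}
So these numbers form a system. Given the run, draw $Y\subseteq U$ by Lemma~\ref{lem:shearer}.

Each member of $U$ lies in $Y$ with probability $1/K$. Average the optimal static allocations of $Y$, multiply by $K$, and fill the unused capacity with single agents. The result is feasible for the linear program on $A_T$. Hence $\Phi(A_T)$ is at least $K$ times the conditional expectation of the optimal total utility of $Y$.

It remains to find the law of $Y$ when we average over the run. Fix $B\subseteq V$. The first departure of a member of $B$ occurs at rate $\lambda_t=k\sum_{g\cap B\ne\emptyset}x_g$. Therefore $\one\{\text{no member of $B$ has left by }t\}\exp(\int_0^t\lambda_s\,ds)$ is a bounded martingale, and
\[
\E\Big[\one\{B\subseteq U\}\exp\Big(\sum_{g\cap B\ne\emptyset}\tau_g\Big)\Big]=1.
\]
When $B\subseteq U$, equation \eqref{eq:age} gives
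\[
\rho(B)=\exp\Big(\sum_{g\cap B\ne\emptyset}\tau_g\Big)\prod_{a\in B}\frac{e^{-k(T-t_a)}}K.
\]
Thus $\P[B\subseteq Y]=\prod_{a\in B}(e^{-k(T-t_a)}/K)$ for every $B\subseteq V$, so $Y$ is an independent sample of $V$. Removing the conditioning, $Y$ is a static market of size $n=(1-\epsilon)m/(kK)$. The rate of utility at time $T$ is therefore at least $kKn\St(n)=(1-\epsilon)m\St(n)$.
\end{proof}

\section{Incentive-Compatible Mechanisms}\label{sec:ic}

Let values be binary. The mechanism holds a matching $M$ of acceptable pairs in the pool. When an agent arrives, it augments $M$ along an augmenting path if one exists. When an agent reports that she is critical, it matches her with her partner in $M$. If she has none, it removes her permanently. If the market closes, all pairs in $M$ are matched.

\begin{proof}[Proof of Theorem~\ref{thm:ic}]
Augmentation never uncovers an agent, and a covered agent leaves only together with her partner. So an agent who is ever covered by $M$ is eventually matched.

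Fix the other agents' strategies and all random outcomes. Compare truthful reporting by $a$ with a strategy under which she reports early, at time $t$. The two histories agree until $t$. If $a$ is covered at $t$, she gets utility $1$ in both. If not, the early report gives her $0$. So truthful reporting is weakly dominant.

The matching $M$ is always maximum. Indeed, deleting a matched pair or an uncovered agent preserves this property, and an arrival raises the maximum size by at most one. Under truthful reporting, the mechanism is thus a patient rule whose utility accrues at rate $4\nu(A_t)$. Theorem~\ref{thm:compare}(i) and Proposition~\ref{prop:sparse} are stated for $\nu$, so the calculations of Section~\ref{sec:welfare} apply unchanged.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Once the planner can identify critical agents, the fact that agents come and go costs at most a constant factor in market size. This holds whatever the network and the values, and the planner need not know their distribution. The assumption of a common criticality rate can be relaxed. Suppose each agent's rate depends on her type or on her own evolving health, is observed by the planner, and never exceeds $r$. Artificial clocks can then raise every rate to $r$, and Theorem~\ref{thm:main} holds as stated.

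Several questions remain open. The factor $2$ against the static benchmark is optimal for two-sided markets and for large sparse markets, but in general we only know that the best factor lies between $2$ and $2e$. Against the omniscient benchmark in sparse markets, it lies between $2$ and $4$. We do not know whether some constant factor suffices to equal the omniscient planner in every dense market, or whether the loss $\epsilon$ in Theorem~\ref{thm:multi} can be removed.

\appendix
\section{Auxiliary Lemmas}

The arguments in this appendix are standard \cite{HL72,BGKNT07}. We include them because we need bounds that are uniform over populations.

For a finite weighted graph $H$ and $\beta>0$, define
\[
\psi(H)=\frac1\beta\log\sum_M\exp\Big(\beta\sum_{ab\in M}w_{ab}\Big),\qquad h_a(H)=\psi(H)-\psi(H-a),
\]
where $M$ runs over the matchings of $H$.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
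\item[(i)] We have $h_a\ge0$ and $\nu(H)\le\psi(H)\le\nu(H)+|E(H)|/\beta$.
\item[(ii)] Let $H$ be bipartite and $a\ne b$. Then $h_a(H)\ge h_a(H-b)$ if $a$ and $b$ are on opposite sides, and $h_a(H)\le h_a(H-b)$ otherwise.
\item[(iii)] Let $H$ have values in $[0,1]$ and degrees at most $D$, and put $\Lambda=De^\beta$. If an induced subgraph $H'$ contains all vertices within distance $R$ of $a$, then
\[
|h_a(H)-h_a(H')|\le\eta(R,D,\beta):=\Big(\frac\Lambda{1+\Lambda}\Big)^R\,\frac{\log(1+\Lambda)}\beta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting the sum according to the partner of $a$ gives
\begin{equation}\label{eq:rec}
h_a(H)=\frac1\beta\log\Big(1+\sum_{c\sim a}e^{\beta(w_{ac}-h_c(H-a))}\Big).
\end{equation}
So $h_a\ge0$. The rest of (i) holds because there are at most $2^{|E(H)|}$ matchings.

For (ii), use induction on the number of vertices. If $b$ is opposite to $a$, then $h_c(H-a)\le h_c(H-a-b)$ for each neighbor $c\ne b$ of $a$. So deleting $b$ can only decrease or remove terms of \eqref{eq:rec}. If $b$ is on the side of $a$, no term is removed and the inequalities are reversed.

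For (iii), use induction on $R$. Both quantities lie in $[0,\beta^{-1}\log(1+\Lambda)]$, which settles $R=0$. For $R\ge1$, the vertex $a$ has the same neighbors $c$ in both graphs, and the induction hypothesis applies to $h_c(H-a)$ and $h_c(H'-a)$ with radius $R-1$. As a function of the nonnegative numbers $h_c$, the right side of \eqref{eq:rec} has a gradient of $\ell_1$-norm at most $\Lambda/(1+\Lambda)$.
\end{proof}

For a $(d/m)$-sparse population with $m\ge2d$, and types $\xi,\xi'$, define a measure on $(0,1]$ by $\mu_{\xi\xi'}((u,1])=-\log P_{\xi\xi'}(u)$. Its mass is at most $2d/m$. Let $\mathcal D$ be the type distribution, and let $\mathcal T_n$ be the following random tree. The root has a type drawn from $\mathcal D$. The children of a vertex of type $\xi$, with their types and edge values, form a Poisson process of intensity $n\,\mu_{\xi\xi'}(du)\,\mathcal D(d\xi')$. We then erase the types and keep the edge values.

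\begin{lemma}\label{lem:tree}
For all $d,\epsilon>0$ there are $m_0$ and a bounded function $\chi$ of rooted weighted graphs such that
\[
|\St^c(n/c)-2\,\E\chi(\mathcal T_n)|\le\epsilon
\]
for all $m\ge m_0$, all $(d/m)$-sparse populations, all $0<n\le2m$ and all $0<c\le1$.
\end{lemma}

\begin{proof}
Let $G$ be the graph of acceptable pairs in the diluted static market. Its expected number of edges is at most $2dn/c$. Delete the vertices of degree greater than $D$, of which there are at most $2|E(G)|/D$. Add the others back one at a time, in uniformly random order. This writes $\psi$ of the remaining graph as a sum of increments $h_a$. Let $\chi(G,a)$ be the increment of $a$, computed within distance $R$ of $a$ and averaged over the order. Put $\chi(G,a)=0$ for deleted vertices. Then $\chi$ is bounded and depends only on the ball of radius $R+1$ around $a$. By Lemma~\ref{lem:smooth},
\[
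\Big|\nu(G)-\sum_a\chi(G,a)\Big|\le\Big(\frac2D+\frac1\beta\Big)|E(G)|+\eta(R,D,\beta)\,|V(G)|.
\]
Choose $D$ and $\beta$, and then $R$, so that the right side has expectation at most $\epsilon n/(4c)$. The number of agents is Poisson, so $\E\sum_a\chi(G,a)=(n/c)\,\E\chi(G+o,o)$, where $o$ is one additional agent. Thus $|\St^c(n/c)-2\,\E\chi(G+o,o)|\le\epsilon/2$.

It remains to couple the ball of radius $R+1$ around $o$ with the same ball in $\mathcal T_n$. Explore it breadth first. The function $P^c_{\xi\xi'}$ is the distribution function of the largest point of a Poisson process of intensity $c\mu_{\xi\xi'}$, taken to be $0$ if there is no point. On $(0,1]$ this law therefore lies between $e^{-2d/m}c\mu_{\xi\xi'}$ and $c\mu_{\xi\xi'}$. The undiscovered agents always form a Poisson process, and each exploration step multiplies its intensity by a factor between $e^{-2d/m}$ and $1$. So at step $j$ the new neighbors form a Poisson process whose intensity is between $e^{-2dj/m}$ and $1$ times the intensity in the tree. The latter has mass at most $4d$, so this step can be coupled with failure probability at most $8d^2j/m$.

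Each unexamined pair of discovered agents is acceptable with probability at most $d/m$. The ball in the tree has expected size at most $(1+4d)^{R+1}$. Hence, for any $J$, the coupling fails with probability at most
\[
\frac{(1+4d)^{R+1}}J+\frac{(8d^2+d)J^2}m.
\]
Since $\chi$ is bounded, choosing $J$ and then $m_0$ large completes the proof.
\end{proof}

\end{document}
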